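# Exact Scaling Exponents for Quantum Walks on the Dual Sierpinski Gasket

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the renormalization group (RG) flow of a coined quantum walk on the dual Sierpinski gasket in closed form and derive its scaling exponents rigorously. The probability of absorption across a gasket of side $L$ decays as $L^{-\alpha}$, where $2^\alpha$ is the root of an explicit series and $\alpha\approx1.2388$. The absorbed amplitude has a scaling limit with exponent $\beta=\log_2(3/\sqrt5)$. The front of the walk advances with exponent $d_w=\log_2\sqrt5$. That exponent does not, however, describe the distribution behind the front. We determine the growth of every position moment and find a kink as a function of the order. Of two initial states that differ by one sign, one localizes with a tail $L^{-\alpha}$, while the other spreads superdiffusively.

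## I. Introduction

Coined quantum walks are a basic tool of quantum search [1]. On lattices their spreading can be read off from a Fourier transform. On networks without translation symmetry, the main analytical method has been the real-space RG.

Boettcher, Falkner and Portugal [2] derived RG recursions for a Grover walk on the dual Sierpinski gasket (DSG). Numerical iteration led them to $d_w=\log_2\sqrt5$ and to an amplitude exponent $\beta=0.424(3)$. They placed the absorption exponent between $1.16$ and $2.01$, and their simulations gave $1.23(1)$. They later conjectured that $d_w$ is generally half its classical value [3]. Boettcher, Li and Portugal [4] and Boettcher and Li [5] related $d_w$ to two Jacobian eigenvalues of the flow, assuming a scaling form and a pattern for the Laplace poles. Other coins were considered in [6]. On the ordinary gasket, Zhao and Yang [7] proved recurrence and estimated localization exponents by Monte Carlo integration. To our knowledge, $d_w$ has not been proved, and the absorption and moment exponents have not been determined.

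We obtain all of these for a one-parameter family of walks that includes the walk of [2] and the flip-flop Grover walk. Let

$$R(\lambda)=\lambda(5-\lambda),\qquad \lambda_j=R^j(\lambda),\qquad D_n(\lambda)=\prod_{j<n}(3-\lambda_j),$$

where $R^j$ is the $j$-th iterate, and put $d_w=\log_2\sqrt5$. We prove four results.

**(A) Absorption.** Let $s_*$ be the positive zero of

$$\Delta(s)=\sum_{n\ge0}\frac{s^n}{D_n(6)}=1-\frac s3-\frac{s^2}{27}-\frac{s^3}{1863}-\frac{s^4}{8735607}-\cdots.\tag{1}$$

On a gasket of side $L=2^{n+1}$ with one absorbing corner, take any initial state on the other two corners, outside an explicit subspace that is never absorbed. The absorption probability is

$$F_n=Cs_*^{-n}+O(3^{-n}),\qquad C>0.$$

Thus $\alpha=\log_2s_*\approx1.2388$.

**(B) Scaling limit.** The generating function of the absorbed amplitude has an explicit scaling limit, Eq. (11). Time rescales by $\sqrt5$ per generation, and $\beta=\log_2(3/\sqrt5)\approx0.4240$.

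**(C) Front.** On the infinite gasket, for any initial site and coin state and all $r,t\ge1$,

$$\Pr[\text{displacement at time }t>r]\le Ct^C\exp\!\big[-c\,(r^{d_w}/t)^{1/(d_w-1)}\big].\tag{2}$$

The exponent $d_w$ cannot be increased.

**(D) Moments.** Start in the even ($+$) or odd ($-$) state on the central edge of the infinite gasket. Let $M_q(t)=\sum_x(1+|x|)^q\rho(x,t)$, where $\rho$ is the position distribution. For every $q>0$, the average of $M_q(t)$ over $0\le t<T$ is $T^{\xi_\pm(q)+o(1)}$, with

$$\xi_\pm(q)=\max\Big\{0,\ \tau_\pm(q),\ \frac{q-\sigma_\pm}{d_w}\Big\},\qquad \sigma_+=\log_23,\quad\sigma_-=\log_2\tfrac53.\tag{3}$$

Here $\tau_\pm(q)$ solves $2^q\Lambda_\pm(\tau)=1$, where

$$\Lambda_\pm(\tau)=\lim_{j\to\infty}\Big(\sum_{\lambda:\,\lambda_j=3}|D_j(\lambda)|^{\mp1}\,|(R^j)'(\lambda)|^{-1-\tau}\Big)^{1/j}.\tag{4}$$

The upper bound holds without time averaging. The even state has a limiting time-averaged distribution, whose mass beyond distance $L$ is of exact order $L^{-\alpha}$.

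We build on Szegedy's spectral correspondence [8], on spectral decimation [9,10], and on Quint's analysis of the adjacency operator of the infinite DSG [11]. Quint found its singular continuous component and the weight that appears in $\Lambda_-(0)$. Solving a transfer operator with rational weight along the orbits of its poles is a method of Levin, Sodin and Yuditskii [12]. Thermodynamic descriptions of transport on self-similar spectra go back to work on Jacobi matrices [13].

Section II reduces the walk to a Laplacian. Section III solves the flow and proves (B). Sections IV, V and VI prove (A), (C) and (D), and Sec. VII concludes. Constants $c,C>0$ may depend on the coin parameter and on the other fixed parameters. We write $\lesssim$ and $\asymp$ for bounds up to such constants.

## II. Formulation of the Walk Problem

Let $\Gamma_0$ be a triangle. Form $\Gamma_{n+1}$ from three copies of $\Gamma_n$ by joining each pair with one edge between corners. We call these joining edges *bridges*, and the copies of $\Gamma_k$ *cells of level* $k$. Each outer corner $o_i$ of $\Gamma_n$ carries a loop $e_i$, which also counts as a bridge.

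Growing $\Gamma_n$ around one corner $o$, with loop $e$, gives the half-infinite gasket $\Gamma_+$. The infinite gasket $\Gamma$ consists of two copies of $\Gamma_+$, with the two loops replaced by a central bridge. We write $|x|$ for the distance of a site from that bridge.

A state has an amplitude $\psi(x,y)$ for each site $x$ and each of its three neighbors $y$. Fix $0<a<\frac12$ and $b=1-2a$. Set $p_{xy}=a$ on triangle edges and $p_{xy}=b$ on bridges. The propagator is

$$W=S(2VV^\dagger-1),\qquad(S\psi)(x,y)=\psi(y,x),\qquad(Vf)(x,y)=\sqrt{p_{xy}}\,f(x).$$

The case $a=\frac13$ is the flip-flop Grover walk.

The walk of [2] applies the Grover coin, moves two components around the triangle in opposite senses, and moves the third across the bridge. Label each component by the edge along which it arrived. This shift is then $S$ preceded by an exchange of the first two components. The exchange times the Grover matrix equals $1-2vv^T$, with $v=(1,1,-2)/\sqrt6$. After a sign change of the third component, the propagator of [2] is therefore $-W$ with $a=\frac16$. Its fixed point $z=-1$ becomes our $z=1$.

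In the absorption problem, the amplitude on $e_1$ is removed after each step. In [2] the corners $o_2,o_3$ are joined by a bridge, which gives the same absorbed amplitudes as our loops. Indeed, states that are odd under the reflection $o_2\leftrightarrow o_3$ never reach $e_1$, and on even states that bridge acts as two loops.

Let $e$ be a loop at a site $o$. Put $\chi=(1-zW)^{-1}e$ and $f=V^\dagger\chi$. Then $(1+zS)\chi=e+2zSVf$, and hence

$$\chi=\frac e{1+z}+\frac{2z}{1-z^2}(S-z)Vf,\qquad(E-P)f=\frac{\sqrt b\,(1-z)}{2z}\,\delta_o,\tag{5}$$

where $E=(z+z^{-1})/2$ and $P=V^\dagger SV$.

Let $\Pi_T$ average over triangles. Let $B$ copy a function on bridges to their end sites, and let $B^\dagger$ average over these end sites. Then

$$P=3a\Pi_T+2bBB^\dagger-a-b.$$

The operator $H=6(1-B^\dagger\Pi_TB)$ is the Laplacian of the ordinary Sierpinski graph. It acts on $g$ as $4g$ minus the sum over the four neighboring bridges, and at a loop the two neighbors count twice. Multiplying out gives

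$$(E-P)(E+b-2a+3a\Pi_T)B=ab\,B(H-\lambda),\qquad\lambda=\frac{(1-E)(E+a+b)}{ab}.$$

Consequently

$$f=\frac{\sqrt b\,(1-z)}{2abz}(E+b-2a+3a\Pi_T)Bg,\qquad g=(H-\lambda)^{-1}\delta_e.\tag{6}$$

We evaluate this at a loop $e'$, using $6-\lambda=(E+b-2a)(E+a-b)/ab$, and find

$$2\chi(e')-\delta_{ee'}=-\frac{\lambda(6-\lambda)}{\Xi}\,g(e'),\qquad\Xi=\frac{(z^{-1}-z)(E+a-b)}{2ab}.\tag{7}$$

We regard $\lambda$ as a function of $z$. Each value in $(0,5]$ comes from two distinct roots $E\in(-1,1)$, one on each side of $b-a$. It therefore comes from four points of the unit circle.

On $\Gamma$, the spectrum of $H$ is known [10,11] to be

$$\Sigma_H=J\cup\{6\}\cup\bigcup_{j\ge0}R^{-j}(3),$$

where $J\subset[0,5]$ is the Julia set of $R$. The elimination above works for any source term when $z\ne\pm1$ and $\lambda\notin\Sigma_H$. For $P$ it inverts $E+a+b-3a\Pi_T$, which is singular only at $\lambda=0$ or $6$. Hence

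$$\operatorname{spec}W\subset\Sigma:=\{-1\}\cup\{z:\lambda(z)\in\Sigma_H\}.$$

## III. Renormalization in Closed Form

### A. Solving the RG-flow

Consider a level-one cell with values $g_1,g_2,g_3$ on its outer bridges. The equation $Hg=\lambda g$ fixes the value on the inner bridge between corners 1 and 2:

$$g_{12}=\frac{(4-\lambda)(g_1+g_2)+2g_3}{(2-\lambda)(5-\lambda)}.\tag{8}$$

Eliminating all inner bridges replaces $H-\lambda$ by

$$\frac{6-\lambda}{(2-\lambda)(5-\lambda)}\,\big(H-R(\lambda)\big)$$

on the coarser graph. This is spectral decimation [9].

Since $6-R(\lambda)=(2-\lambda)(3-\lambda)$, the prefactors telescope. After $n$ steps the Green function is multiplied by

$$\frac{\lambda_n(6-\lambda_n)}{Q_n(\lambda)},\qquad Q_n(\lambda)=\lambda(6-\lambda)D_n(\lambda).$$

On $\Gamma_0$, $H$ has eigenvalue $0$ on constants and $6$ on their complement. On $\Gamma_n$, with the source at $e_1$, we thus get

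$$g(e_1)=\frac{\lambda_n-2}{Q_n},\qquad g(e_2)=g(e_3)=-\frac2{Q_n}.\tag{9}$$

Put $X=2-\lambda_n$ and $Y=\Xi D_n$. Equation (7) gives $2\chi(e_1)-1=X/Y$ and $\chi(e_2)=1/Y$.

Let $A_\psi(z)$ be the generating function of the amplitudes absorbed from an initial state $\psi$ on $o_2,o_3$. Splitting paths at their first arrival at $e_1$ gives the renewal equation [14]

$$\langle e_1,(1-zW)^{-1}\psi\rangle=A_\psi(z)\,\chi(e_1).$$

Appendix A shows that the left side is $r_\psi(z)\chi(e_2)$. Therefore

$$\boxed{A_\psi(z)=\frac{2\,r_\psi(z)}{2-\lambda_n+\Xi\,D_n(\lambda)}},\qquad r_\psi(z)=\psi_b+\sqrt{\frac ab}\,\psi''+\frac{z-b}{2\sqrt{ab}}\,\psi'.\tag{10}$$

Here $\psi_b$, $\psi'$ and $\psi''$ are the initial amplitudes on the bridge, on the edge toward $o_1$, and on the remaining edge, each summed over the two corners. The states with $r_\psi\equiv0$ form a four-dimensional subspace of the six-dimensional space. They are never absorbed.

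### B. Scaling limit of the amplitude

Let $\Psi(\nu)=\lim_nR^n(5^{-n}\nu)$ be the entire Poincaré function of $R$ at $0$. Locally uniformly in $\nu$ we have $R^{n-i}(5^{-n}\nu)=O(5^{-i})$, so

$$3^{-n}D_n(5^{-n}\nu)\to\mathcal D(\nu)=\prod_{i\ge1}\Big(1-\tfrac13\Psi(5^{-i}\nu)\Big).$$

Take $z=\exp(-u\,5^{-n/2})$. Then $5^n\lambda\to-(2-a)u^2/2ab$ and $5^{n/2}\Xi\to3u/b$, while $X$ stays bounded. Hence

$$\Big(\frac3{\sqrt5}\Big)^nA_\psi(z)\longrightarrow\frac{2b\,r_\psi(1)}{3u\,\mathcal D\big(-(2-a)u^2/2ab\big)},\tag{11}$$

locally uniformly away from the zeros of the denominator. This proves (B), and explains the data collapse of [2] together with its value of $\beta$.

On the finer scale $z=\exp(-u3^{-n})$, the same computation gives $A_\psi\to r_\psi(1)/(1+3u/2b)$. The Jacobian eigenvalue $3$ found in [2] thus sets the width of the central resonance.

## IV. The Absorption Exponent

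By Parseval's identity, $F_n$ is the mean of $|A_\psi|^2$ over the unit circle. There $X$ is real and $Y$ is imaginary. They have no common zero, because $Y=0$ forces $\lambda_n=6$ or $\lambda_n\le0$.

Write $r_\psi=c_0+c_1z\not\equiv0$. By the symmetry $z\to1/z$, we may replace $|r_\psi|^2$ with

$$\bar r(E)=|c_0|^2+|c_1|^2+2E\operatorname{Re}(c_0\bar c_1),$$

which is positive for $|E|<1$. On a circle slightly inside the unit circle,

$$F_n=\oint\frac{dz}{2\pi iz}\,\frac{2\bar r}{X}\Big(\frac1{X+Y}+\frac1{X-Y}\Big).$$

The function $X+Y=2Y\chi(e_1)$ has no zeros in the disk, since $\operatorname{Re}\chi(e_1)\ge\frac12$. By symmetry, $X-Y$ has none outside it. Both functions, like $X$, have poles of order $2^{n+1}$ at $0$ and $\infty$.

The first term therefore integrates to zero. For the second, we push the contour to infinity and collect $2\bar r/(zX'Y)$ at each zero of $X$. These zeros are simple and lie on the unit circle. Since

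$$zX'Y=(R^n)'(\lambda)\,D_n(\lambda)\,\lambda'(E)\,(E^2-1)(E+a-b)/ab,$$

we obtain the exact formula

$$F_n=(\mathcal L^nh)(2),\qquad(\mathcal Lh)(\nu)=\sum_{R(\lambda)=\nu}\frac{h(\lambda)}{(3-\lambda)R'(\lambda)},\tag{12}$$

$$h(\lambda)=\sum_{E:\,\lambda(E)=\lambda}\frac{4ab\,\bar r(E)}{\lambda'(E)(E^2-1)(E+a-b)}.$$

For $\nu\in[0,5]$ the weights of $\mathcal L$ are positive. On $(0,5]$ both terms of $h$ are positive, and the one from the smaller root $E$ is bounded below.

Put $K_\kappa(\lambda)=1/(\kappa-\lambda)$. The residue theorem in $E$, with poles at $E=1$, $-1$ and $b-a$, shows that $h$ is a linear combination of $K_0$, $K_{-2/b}$ and $K_6$. For example, $a=\frac16$ and $\psi=(e_2+e_3)/\sqrt2$ give

$$h(\lambda)=\frac{8(\lambda+2)}{\lambda(\lambda+3)(6-\lambda)},\qquad F_0=\frac45,\qquad F_1=\frac5{13}.$$

Summing the residues of $K_\kappa(\lambda)/[(3-\lambda)(R(\lambda)-\nu)]$ gives

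$$\mathcal LK_\kappa=\frac{K_{R(\kappa)}-K_6}{3-\kappa}.$$

We iterate this relation in the generating function $G_\kappa(s)=\sum_ns^n(\mathcal L^nK_\kappa)(2)$. With $\kappa_n=R^n(\kappa)$, the result is

$$G_\kappa=N_\kappa-(\Delta_\kappa-1)G_6,\qquad\Delta_\kappa=\sum_{n\ge0}\frac{s^n}{D_n(\kappa)},\qquad N_\kappa=\sum_{n\ge0}\frac{s^n}{(\kappa_n-2)D_n(\kappa)}.$$

In particular, $G_6=N_6/\Delta$, with $\Delta$ as in Eq. (1).

For $\kappa=6$ and $\kappa=-2/b$, the orbit tends to $-\infty$ doubly exponentially, so $\Delta_\kappa$ and $N_\kappa$ are entire. For $\kappa=0$, both are multiples of $(1-s/3)^{-1}$. Hence $\sum_nF_ns^n$ is meromorphic in the plane. Its poles lie among the zeros of $\Delta$ and the point $s=3$.

On $|s|=3$ we have $|1-s/3-s^2/27|>0.19$, and the remaining terms of Eq. (1) sum to less than $0.02$ in modulus. By Rouché's theorem, $s_*$ is the only zero of $\Delta$ in $|s|\le3$, and it is simple. This gives $F_n=Cs_*^{-n}+O(3^{-n})$.

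It remains to see that $C>0$. All coefficients of $N_6$ are positive, so $G_6$ has a pole at $s_*$ and

$$(\mathcal L^nK_6)(2)\asymp s_*^{-n}.\tag{13}$$

Since $h\ge cK_6$ on $(0,5]$, positivity of $\mathcal L$ gives $F_n\gtrsim s_*^{-n}$. This proves (A).

The displayed terms of Eq. (1) give $\Delta(2.36)\approx-7\times10^{-6}$ and $\Delta'(2.36)\approx-0.517$. Thus $s_*\approx2.35999$ and $\alpha\approx1.2388$, in agreement with the simulations of [2].

## V. The Front of the Walk

### A. Escape from the spectrum

We measure the distance of a complex $\lambda$ from $[0,5]$ by

$$\ell(\lambda)=\tfrac12\big(|\lambda|+|5-\lambda|-5\big)\le\operatorname{dist}(\lambda,[0,5])\le|\lambda|.$$

The triangle inequality gives $|5-R(\lambda)|\ge|\lambda-\frac52|^2-\frac54$. With the parallelogram law, it follows that

$$|R(\lambda)|+|5-R(\lambda)|\ge\tfrac12\big(|\lambda|+|5-\lambda|\big)^2-\tfrac{15}2,$$

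that is,

$$\ell(R(\lambda))\ge\ell(\lambda)\big(5+\ell(\lambda)\big).\tag{14}$$

Next, $\ell=5\sinh^2(\gamma/2)$, where $\gamma$ is the Green function of $\mathbb C\setminus[0,5]$ with pole at infinity. The function $\gamma(\lambda(z))-2\ln|z|$ is bounded and harmonic for $|z|>1$, and nonnegative on $|z|=1$. By the minimum principle,

$$\ell(\lambda(z))\ge5\sinh^2\eta\qquad\text{for }|z|=e^\eta,\ \eta>0.\tag{15}$$

Equations (14) and (15) show that *every* frequency escapes once $5^k\eta^2$ is of order one. This is the origin of $d_w$.

### B. Locality of the resolvent

Suppose that $\frac12\le|\zeta|\le3$ and $|\lambda_k(\zeta)|\ge10$. Put

$$\varrho=\min\{|1+\zeta|,\ \operatorname{dist}(\lambda(\zeta),\Sigma_H)\}>0.$$

Let $\psi$ be a unit vector and $K\ge0$ an integer. We claim that the part of $(\zeta-W)^{-1}\psi$ farther than $(2K+5)2^k$ from the support of $\psi$ has norm at most

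$$C\,3^k\varrho^{-3}\,2^{-K}.\tag{16}$$

The proof uses polynomial approximation, as in [15]. The Laurent polynomial

$$\Phi(\zeta)=(1+\zeta)\,Q_k(\lambda)\,\lambda_k^K$$

has degree at most $(2K+5)2^k$. The operator $(\zeta-W)^{-1}[\Phi(\zeta)-\Phi(W)]$ is a Laurent polynomial in $W$ of no larger degree. Thus only $(\zeta-W)^{-1}\Phi(W)\psi/\Phi(\zeta)$ contributes to the distant part. We estimate its three factors.

1. At a point of $\Sigma$, either $\Phi=0$ or $\lambda_0,\dots,\lambda_k\in[0,5]$. So $\|\Phi(W)\|\le18\cdot3^k5^K$.
2. By Eq. (9), $-2/Q_k$ is a resolvent matrix element between unit vectors. Its residues therefore sum to at most $1$ in modulus, and its poles lie in $\Sigma_H$. So $|Q_k|\ge2\varrho$ and $|\Phi(\zeta)|\ge2\varrho^210^K$.
3. Since $\lambda(\zeta)$ is Lipschitz on the annulus, $\|(\zeta-W)^{-1}\|\le C/\varrho$.

Together these give Eq. (16).

Now write

$$W^t=\oint_{|\zeta|=e^\eta}\frac{d\zeta}{2\pi i}\,\zeta^t(\zeta-W)^{-1},\qquad0<\eta\le1.$$

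Take the least $k$ with $5^{k+1}\eta^2\ge10$, so that $2^k\asymp\eta^{-1/d_w}$. Equations (14) and (15) give $|\lambda_k|\ge10$ on the contour. Equation (15) and the factorization of $6-\lambda$ give $\varrho\gtrsim\eta^4$.

Choose $K$ maximal with $(2K+5)2^k\le r$. The part of $W^t\psi$ beyond distance $r$ then has norm at most

$$C\eta^{-C}\exp\big(t\eta-c\,r\eta^{1/d_w}\big).$$

This bound is trivial if no such $K$ exists. We may assume $r\le t$ and $c\le1$. The choice $\eta=(cr/2t)^{d_w/(d_w-1)}$ yields Eq. (2).

If Eq. (2) held with some $d>d_w$, then $\xi_\pm(q)\le q/d$ for all $q$. This contradicts Eq. (3) at large $q$, so optimality follows from the next section.

## VI. Why One Exponent Does Not Determine the Moments

### A. Bands

The critical value of $R$ has $\ell(25/4)=5/4$. By Eq. (14), every inverse branch $\iota$ of $R^j$ is therefore univalent on $\{\ell<5/4\}$. We call $I=\iota([0,5])$ a *band of level* $j$. It contains two bands of level $j+1$. The gap between them contains exactly one point of $\Sigma_H$, namely $\lambda_I=\iota(3)$. Put

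$$D_I=|D_j(\lambda_I)|,\qquad R_I=|(R^j)'(\lambda_I)|.$$

Koebe's distortion theorem gives $|\iota'|\asymp1/R_I\asymp|I|$ on $\{\ell\le3/4\}$. In particular, $\lambda_I\gtrsim|I|$.

The level-one bands are $[0,(5-\sqrt5)/2]$ and $[(5+\sqrt5)/2,5]$. On them $\sqrt5\le|R'|\le5$ and $|3-\lambda|>0.6$. Band lengths thus decay geometrically, and $|D_j|\asymp D_I$ throughout $I$.

It follows that $D_I$ and $R_I$ are multiplicative, up to constants, under composition of branches. The limit in Eq. (4) therefore exists, and

$$\sum_{I\text{ of level }j}D_I^{\mp1}R_I^{-1-\tau}\asymp\Lambda_\pm(\tau)^j.\tag{17}$$

Equation (13) gives $\Lambda_+(0)=1/s_*$. The identity $\sum_{R(\lambda)=\nu}(3-\lambda)/R'(\lambda)=1$ gives $\Lambda_-(0)=1$.

For $\lambda_1$ in a level-one band,

$$|R'(\lambda)R'(\lambda_1)|^2=(25-4\lambda_1)(5-2\lambda_1)^2>49.$$

Hence $7^{j/2}\lesssim R_I\le5^j$. So $\tau_\pm(q)$ is uniquely defined, and its slope lies between $1/\log_25$ and $1/\log_2\sqrt7$. Also $\tau_+(\alpha)=0$ and $\tau_-(0)=0$.

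We assign to each band a width and two weights:

$$\delta_I=\frac1{R_I\sqrt{\lambda_I}},\qquad m_I^+=\frac1{\lambda_ID_IR_I},\qquad m_I^-=\frac{D_I}{R_I}=\frac{\delta_I^2}{m_I^+}.$$

Let $i\le j$ be the number of initial iterates of $\lambda_I$ that lie in the left level-one band. These iterates decay geometrically backward in time. So $\lambda_I\asymp5^{-i}$, and they contribute factors $\asymp3^i$ to $D_I$ and $\asymp5^i$ to $R_I$.

If $i<j$, all points of $I$ are $\asymp5^{-i}$. If $i=j$, then $\iota(\nu)\asymp5^{-j}\nu$. In both cases $\iota(\nu)\gtrsim\nu\lambda_I$ on $[0,5]$. Consequently $\delta_I\lesssim5^{-j/2}$, and the widths of a band and its two children are comparable.

Summing over $i$ with Eq. (17) gives

$$Z_j^\pm(\tau):=\sum_{I\text{ of level }j}m_I^\pm\delta_I^\tau\ \lesssim\ \sum_{i=0}^j\big(2^{-\sigma_\pm}5^{-\tau/2}\big)^i\,\Lambda_\pm(\tau)^{j-i}.\tag{18}$$

Since $s_*<3$ and $\lambda_I\le5$, Eqs. (17) and (18) imply $Z_j^+(0)\asymp s_*^{-j}$. Combined with $\iota(\nu)\gtrsim\nu\lambda_I$, this gives

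$$\sum_{I'\subset I}m_{I'}^+\lesssim m_I^+,\tag{19}$$

where the sum runs over sub-bands of all levels.

### B. Spectral weights

The even and odd states on the central bridge evolve like the loop state $e$ on $\Gamma_+$, with $Se=\pm e$. Call the propagators $W_\pm$ and the spectral measures $\mu_\pm$, and put

$$\mathcal F_\pm(z)=\int\frac{1+z\omega}{1-z\omega}\,d\mu_\pm(\omega).$$

On $\Gamma_n$, the even function equals $X/Y$. Letting $n\to\infty$ gives

$$\mathcal F_+=-\frac{\lambda\,\Theta(\lambda)}\Xi,\qquad\Theta(\lambda)=\prod_{i\ge0}\frac{5-\lambda_i}{3-\lambda_i}.$$

The product $\Theta$ is meromorphic and has no zeros off $J$. It satisfies $\lambda\Theta(\lambda)=\lambda_j\Theta(\lambda_j)/D_j(\lambda)$. Each of the four points $\omega=e^{i\theta}$ over $\lambda_I$ is therefore an atom, with

$$\mu_+(\omega)=\frac{\text{const}}{|\Xi\,D_j\,d\lambda_j/d\theta|}.$$

Let $\delta(\omega)=|d\lambda_j/d\theta|^{-1}$. We have $\sin^2\theta\asymp\lambda_I$ at the larger root $E$, and $\sin^2\theta\asymp1$ at the smaller one. Hence:

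| Root $E$ | $\mu_+(\omega)$ | $\delta(\omega)$ |
|---|---|---|
| larger | $\asymp m_I^+$ | $\asymp\delta_I$ |
| smaller | $\asymp\lambda_Im_I^+$ | $\asymp\sqrt{\lambda_I}\,\delta_I$ |

By bounded distortion, the arc over $I$ that contains $\omega$ has length $\lesssim\delta(\omega)$. The rest of $\Sigma$ is at distance $\gtrsim\delta(\omega)$ from $\omega$.

The same mass formula holds on $\Gamma_n$, with a constant that depends only on $n-j$ and converges. The only other atoms there are $\omega=-1$, the pair with $E=b-a$, and $\omega=1$, whose mass is $O(3^{-n})$. Since $\sum_jZ_j^+(0)<\infty$, dominated convergence shows that $\mu_+$ is pure point. By Eq. (19), its mass over a band $I$ is $\lesssim m_I^+$.

Let $\Pi_\omega$ be the eigenprojection of $W_+$. Appendix B shows that for $\omega$ over $\lambda_I$, with $I$ of level $j$,

$$\|1_{|x|\ge2^{j+2}}\,\Pi_\omega e\|^2\gtrsim\mu_+(\omega),\qquad\|1_{|x|\ge r}\,\Pi_\omega e\|^2\lesssim e^{-cr/2^j}\mu_+(\omega).\tag{20}$$

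The three exceptional atoms are isolated in $\Sigma$, so their eigenvectors $\Pi_\omega e$ also decay exponentially [15].

The limiting time-averaged distribution is $\sum_\omega|\Pi_\omega e|^2$, and level $j$ carries total mass $\asymp s_*^{-j}$. By Eq. (20), the mass beyond distance $L$ is $\asymp L^{-\alpha}$, as stated in (D).

For the odd state, $W_-$ differs from $W_+$ by rank one. Direct substitution gives

$$(1-zW_-)^{-1}e=\frac{(1-zW_+)^{-1}e}{\mathcal F_+(z)},\qquad\mathcal F_-=\frac1{\mathcal F_+}.$$

Where $\lambda\notin J$, the function $\mathcal F_-$ is analytic and is imaginary on the unit circle. So $\mu_-$ is carried by the points over $J$. Letting $z\to\bar\omega$ at an atom of $\mu_+$ yields

$$(1-\bar\omega W_-)^{-1}e=\frac{\Pi_\omega e}{2\mu_+(\omega)}.\tag{21}$$

Taking norms gives $\int|1-\bar\omega\omega'|^{-2}d\mu_-(\omega')=1/4\mu_+(\omega)$. The arc over $I$ containing $\omega$ therefore has $\mu_-$-mass

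$$\lesssim\delta(\omega)^2/\mu_+(\omega)\asymp m_I^-.$$

Since $m_I^-\le(3/4)^j$, the measure $\mu_-$ has no atoms. This parallels Quint's result for the adjacency operator [11].

### C. Upper bound

Let $T$ be large and $t\le T$. Descend through the bands, stopping along each branch as soon as $\delta_I\le1/T$. All visited bands have $\delta_I\gtrsim1/T$ and level $O(\ln T)$, so there are at most $T^C$ of them.

Split $e$ orthogonally into its spectral parts over the final bands, the atoms over $\lambda_I$ of the earlier bands, and the exceptional atoms. Only the first kind occurs for $W_-$. A piece attached to $I$ has squared norm $\lesssim m_I^\pm$.

For a final band $I$ of level $j$, the evolved piece is

$$\oint\frac{d\zeta}{2\pi i}\,\zeta^t(\zeta-W_\pm)^{-1}e,$$

taken over the preimage under $\lambda(\zeta)$ of the curve $\iota(\{\ell=\frac12\})$. This contour has bounded length and the following properties.

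1. On it, $|\lambda-\lambda_I|\lesssim|I|$. Near $\zeta=1$, $\lambda$ is a locally invertible function of $(\ln\zeta)^2$. At the other relevant points it is locally invertible in $\zeta$. The contour thus stays within $C|I|/\sqrt{\lambda_I}\lesssim1/T$ of the unit circle, and $|\zeta^t|\le C$.
2. The set $R^j(\Sigma_H)$ avoids $\{0<\ell<1\}$. Koebe's theorem then gives $\varrho\gtrsim|I|\ge T^{-C}$.
3. Equation (14) gives $|\lambda_{j+2}|\ge10$.

Apply Eq. (16) with $k=j+2$ and $K$ a large multiple of $\ln T$. For any prescribed $N$, the evolved piece lies within $|x|\le C2^j\ln T$, up to an error $T^{-N}$. The same holds for the atoms, by Eq. (20).

The probability beyond a radius $r$ is thus at most twice the total squared norm of the pieces that reach $r$, up to a negligible error. Summing over $r\le T$ gives, for any $\tau>0$,

$$M_q(t)\lesssim(\ln T)^q\Big(1+\sum_{I\text{ visited}}2^{qj}m_I^\pm\Big)\lesssim(\ln T)^q\,T^\tau\Big(1+\sum_j2^{qj}Z_j^\pm(\tau)\Big).$$

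By Eq. (18), the last series converges whenever $\tau>\xi_\pm(q)$. This is the upper bound in (D).

### D. Lower bound

Fix a small $\epsilon>0$. Take any family of bands with $\delta_I\asymp T^{\epsilon-1}$, and choose for each one an atom $\omega$ at the larger root. These atoms are separated by more than $1/T$. For a smooth $\varphi$ vanishing on $[1,\infty)$, define

$$v_\omega=\frac1T\sum_{t\ge0}\varphi(t/T)\,\bar\omega^tW_\pm^te.$$

The large sieve inequality [16] states that, for $1/T$-separated points $\omega$ on the unit circle,

$$\sum_\omega\Big|\sum_{0\le t<T}c_t\bar\omega^t\Big|^2\le CT\sum_{0\le t<T}|c_t|^2.$$

Let $\mathcal X=(1+\min(|x|,T))^{q/2}$. Applying the inequality to each component gives

$$\frac1T\sum_{t<T}M_q(t)\gtrsim\sum_\omega\|\mathcal Xv_\omega\|^2.$$

The rest of the spectrum is at distance $\gtrsim T^{\epsilon-1}$ from $\omega$. Repeated summation by parts therefore evaluates $v_\omega$ up to $O(T^{-N})$, for every $N$.

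- For $W_+$, take $\varphi$ supported in $(0,1)$ with integral $1$. Then $v_\omega=\Pi_\omega e+O(T^{-N})$.
- For $W_-$, take $\varphi=1$ near $0$. Then Eq. (21) gives $v_\omega=\Pi_\omega e/(2T\mu_+(\omega))+O(T^{-N})$.

Now use Eq. (20), the bound $2^j\le5^{j/2}\lesssim T$, and $1/(T^2m_I^+)\asymp T^{-2\epsilon}m_I^-$. In both cases,

$$\frac1T\sum_{t<T}M_q(t)\gtrsim T^{-2\epsilon}\sum_I2^{qj}m_I^\pm.\tag{22}$$

We make two choices of the family.

First, take the single leftmost band with $5^{j/2}\asymp T^{1-\epsilon}$. It has $m_I^\pm\asymp2^{-\sigma_\pm j}$, so the sum in Eq. (22) is $\asymp T^{(1-\epsilon)(q-\sigma_\pm)/d_w}$.

Second, subdivide the right level-one band, stopping as soon as $R_I\ge T^{1-\epsilon}$. These bands have $\lambda_I\asymp1$. Put $\tau=\tau_\pm(q)$. By Eq. (17) and multiplicativity, the quantity $2^{qj}D_I^{\mp1}R_I^{-1-\tau}$ is comparable to its sum over the descendants of $I$ at any fixed level. Refining the family to a common level shows that these quantities sum to $\asymp1$. The sum in Eq. (22) is therefore $\asymp T^{(1-\epsilon)\tau}$.

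Finally, $M_q\ge1$. Letting $\epsilon\to0$ completes the proof of (D).

## VII. Conclusions

The RG-flow on DSG reduces to the iteration of one quadratic polynomial, and none of the resulting exponents depends on the coin parameter $a$. The values $d_w=\log_2\sqrt5$ and $\beta=\log_2(3/\sqrt5)$ come from its fixed point at $0$. The absorption exponent and the low moments come from its whole Julia set.

The slope of $\tau_\pm$ is strictly less than $1/d_w$, and $\tau_\pm$ becomes positive before $(q-\sigma_\pm)/d_w$ does. These two branches of Eq. (3) thus cross exactly once, and the moments have a kink there. The high moments are carried by a front of vanishing weight, and $\xi_\pm(q)/q\to1/d_w$ as $q\to\infty$. A one-parameter description, in which the $q$-th moment grows as $t^{q/d_w}$, therefore fails for this walk.

For the mean square displacement, the slope bounds give

$$0.35<\xi_+(2)<0.55,\qquad\xi_-(2)>1.08.$$

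The classical exponent is $2/\log_25\approx0.86$. The even state is slower than the classical walk, and the odd state is superdiffusive. The complete localization reported in [2] thus holds for the even state and fails for the odd one. For a superposition of the two, the moments add with the corresponding weights, because $|x|$ is invariant under reflection.

Our lower bounds on moments use time averages and states on the central bridge. Removing these restrictions, and deciding the conjecture of [3] on other networks, are left open.

## Appendix

### A. Dependence on the initial coin state

Since $W^T=SWS$ and $Se_1=e_1$,

$$\langle e_1,(1-zW)^{-1}\psi\rangle=\sum_{x,y}\psi(x,y)\,\chi(y,x),\qquad\chi=(1-zW)^{-1}e_1.$$

Let $y'$ and $y''$ be the triangle neighbors of $o_2$ toward $o_1$ and $o_3$. Let $g'$ and $g''$ be the values of $g$ on their bridges.

By Eq. (8), each refinement divides the difference of these two values by $5-\lambda_j$. Equation (9) then gives

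$$g'-g''=\frac\lambda{\lambda_n}\big(g(e_1)-g(e_3)\big)=-\frac\lambda2\,g(e_2).$$

The equation $Hg=\lambda g$ at $e_2$ gives $g'+g''=(2-\lambda/2)g(e_2)$. Hence $g''=g(e_2)$, and Eq. (6) gives $f(y'')=f(o_2)$. The equation $Pf=Ef$ at $o_2$ now yields

$$f(y')=\Big(1+\frac{E-1}a\Big)f(o_2).$$

By Eq. (5), $\chi(y,o_2)$ is proportional to $\sqrt{p_{o_2y}}\,[f(o_2)-zf(y)]$. Using $z(E-1)=(1-z)^2/2$, we find

$$\frac{\chi(y'',o_2)}{\chi(e_2)}=\sqrt{\frac ab},\qquad\frac{\chi(y',o_2)}{\chi(e_2)}=\frac{z-b}{2\sqrt{ab}}.$$

The same relations hold at $o_3$, which proves Eq. (10).

### B. Shape of the eigenvectors

On $\Gamma_+$, let $g_6$ be the projection of $\delta_e$ onto $\ker(H-6)$. It has three properties.

1. By the definition of $H$, it sums to zero over the three bridges of every triangle.
2. It decays exponentially, since $6$ is isolated in $\Sigma_H$ [15].
3. It is nonzero at $e$, since Eq. (9) gives $g(e)=\Theta(\lambda)/(6-\lambda)$ on $\Gamma_+$ and $\Theta(6)\ne0$.

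Let $\omega$ lie over $\lambda_I$, with $I$ of level $j$, and take residues in Eqs. (5) and (6) at $z=\bar\omega$. Then $\Pi_\omega e$ is a multiple of $(S-z)Vf$, where

$$f=(E+b-2a+3a\Pi_T)Bg,\qquad Pf=Ef,$$

and $g$ is the projection of $\delta_e$ onto $\ker(H-\lambda_I)$.

We have $R^{j+1}(\lambda_I)=6$, and none of the earlier iterates equals $2$, $5$ or $6$. By decimation, $g$ is therefore a nonzero multiple of $g_6$ on the outer bridges of the cells of level $j+1$. Inside each cell, Eq. (8) determines $g$ from these three values, and $g$ determines $f$. The equation $Pf=Ef$ at the corner sites then determines $f$ just across the outer bridges.

The amplitudes of $\Pi_\omega e$ in a cell are thus a linear function of the three values of $g_6$. This linear map is the same for every cell and commutes with the permutations of the corners. These permutations act irreducibly on triples with sum zero. By Schur's lemma, the squared norm in a cell is a constant times the sum of $|g_6|^2$ over its three outer bridges.

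The normalized distribution of $\Pi_\omega e$ over the cells of level $j+1$ is consequently *the same for all $j$ and $\omega$*. By property 2, it has exponential tails. By properties 1 and 3, it gives positive weight to the complement of the first cell, which is the set $|x|\ge2^{j+2}$. This proves Eq. (20).
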